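# Arbitrarily Many Disconnected Glass-Glass Transitions in a Purely Repulsive Fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that mode-coupling theory in three dimensions admits any prescribed number of disconnected glass-glass transition lines for a single purely repulsive potential. The potential is a Gaussian core carrying two trains of soft steps, and the static structure is taken from the random-phase approximation. Each line is enclosed by a contour of nonsingular glass states and ends in two higher-order singularities with exponent parameter λ = 1. The result holds without a wave-vector cutoff. It also holds with any sufficiently large cutoff, and then for finite sums of square shoulders. The mechanism is a competition between two peaks of the direct correlation function, whose relative weight can be made to oscillate with the state point.

---

The mode-coupling theory of the glass transition (MCT) characterizes an arrested state by the long-time limits $f_q$ of its density correlators [1,2]. A jump of $f_q$ between two nonzero values is a glass-glass transition. For short-ranged attractions, a line of such transitions branches off the liquid-glass line and ends in one higher-order singularity [3–5], near which relaxation is logarithmic [6]. Sperl, Zaccarelli, Sciortino, Kumar, and Stanley found a different topology for the repulsive square shoulder: one line lying entirely inside the glass, with two endpoints [7]. They attributed it to a beating in the direct correlation function at large wave vectors. Their line was obtained numerically on a finite grid, and it was absent when the cutoff was halved.

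Later calculations and simulations followed the two endpoints as the shoulder widens [8–10]. The square shoulder has also been treated in a simplified MCT [11], and disconnected lines were derived for facilitated spin models [12]. Simulations of ultrasoft particles show sequences of cluster glasses [13]. In infinite dimensions, Sellitto and Zamponi found no second glass for the square shoulder and suggested that many-body static correlations are needed [14]. To our knowledge, the existence of a disconnected line has not been proved for a microscopic MCT functional, and no pair potential has been shown to have arbitrarily many.

Here we establish both statements, using the potentials

$$
u(r)=A\,e^{-r^2/R^2}+\frac{E_1(r/R)\sin r+E_2(r/R)\sin Qr}{r}. \tag{1}
$$

The envelopes $E_j$ are smooth and compactly supported in $(0,\infty)$. Their slopes and those of the oscillating factors contribute at most $C/R$ to $u'$, on a range where the Gaussian contributes at least a constant times $A/R$ in magnitude. Hence a large $A$ makes $u'(r)<0$ for all $r>0$ and all $R\ge1$. The two repulsive length scales are the step spacings $2\pi$ and $2\pi/Q$.

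The form factors solve [1]

$$
\frac{f_q}{1-f_q}=\mathcal F_q[f]=\frac{\rho}{2}\int\!\frac{d^3k}{(2\pi)^3}\,S_qS_kS_p\,\frac{\{\vec q\cdot[\vec k c_k+\vec p c_p]\}^2}{q^4}\,f_kf_p , \tag{2}
$$

with $\vec p=\vec q-\vec k$ and $S_q=1/(1-\rho c_q)$. We set $k_B=1$ and use the random-phase approximation $c_q=-\hat u(q)/T$, a standard closure for dense ultrasoft fluids [15]. The physical solution is the largest one, obtained by iterating $f\mapsto\mathcal F/(1+\mathcal F)$ from $f\equiv1$. This is a theorem on finite grids [16], and we adopt it as the definition for continuous wave vectors.

A glass state ($f\ne0$) is *regular* if the stability operator $J=(1-f)^2\mathcal F'[f]$ has spectral radius below one, and *singular* otherwise. At a singular state, with critical right and left eigenvectors $v$ and $\hat v$, the exponent parameter is

$$
\lambda=\frac{\hat v\cdot(1-f)^2\mathcal F[v]}{\hat v\cdot v^2/(1-f)} . \tag{3}
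$$

**Theorem.** *For every integer $L\ge1$ there is a strictly decreasing potential of the form (1) whose $(\rho,T)$ plane contains $L$ closed cells, with disjoint interiors, that have the following properties.*

*(i) Every state in a cell is a glass, and every state on its boundary is regular.*

*(ii) Each cell contains a compact connected set of glass-glass transitions, extending over an interval of $\rho/T$, at every point of which $f$ is discontinuous.*

*(iii) The connected component of singular states containing this set ends, at its smallest and at its largest $\rho/T$, in singularities $A_l$ with $3\le l<\infty$ and $\lambda=1$.*

*The same holds with every sufficiently large wave-vector cutoff. At a fixed such cutoff, it also holds for every sufficiently fine approximation of $u$ by a finite sum of repulsive square shoulders.*

By (i), the $L$ lines touch neither the liquid nor each other. The mechanism is as follows. The Gaussian makes the force repulsive, but at high density it is screened and drops out of Eq. (2). The steps leave two narrow peaks in $c_k$, at $q_1=1$ and $q_2=Q$. The first peak arrests the fluid. The second causes a further jump if its relative weight is large, and only a smooth change if that weight is small. The structure factor saturates different parts of each peak at different values of $\rho/T$, so the relative weight can be made to oscillate.

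We begin by reducing Eq. (2) to these two peaks. Put $\rho=n/R$ and $x=n/T$, with $(n,x)$ in a compact subset of the open quadrant. Then

$$
y_k\equiv-\rho c_k=x\pi^{3/2}AR^2e^{-k^2R^2/4}+x\sum_j\frac{q_j}{k}\big[a_j(R(k-q_j))-a_j(R(k+q_j))\big], \tag{4}
$$

where $a_j(s)=(2\pi/q_j)\int_0^\infty E_j(\tau)\cos(s\tau)\,d\tau$ is even and rapidly decreasing. We shall arrange $xa_j\ge-1/4$. For large $R$ this gives $S_k\le2$ and $|y_k|S_k\le1$. At fixed $x$, $\mathcal F$ is proportional to $1/n$.

As unknown we take $N(q)=q^2\mathcal F_q/S_q$, so that $f_q=S_qN/(q^2+S_qN)$. Equation (2) becomes $N=\mathcal M_R[N]$, with

$$
\mathcal M_R[N](q)=\frac{R}{2n}\int\!\frac{d^3k}{(2\pi)^3}S_kS_p\,(k_\parallel y_k+p_\parallel y_p)^2f_kf_p
=\int\!\sigma_R(dk)\,f_k\,P_k[Sf](q)+X_q . \tag{5}
$$

Components along $\vec q$ are marked by $\parallel$. The term $X_q$ is the cross term of the square, $\sigma_R(dk)=Rk^4y_k^2S_k\,dk/(6\pi^2n)$, and

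$$
P_kh(q)=\frac32\int_{-1}^1\mu^2h(p)\,d\mu,\qquad p=(q^2+k^2-2qk\mu)^{1/2}.
$$

This average has two properties that we use repeatedly.

- Its density in $p$ is at most $3p/(2qk)$. For $k\ge1/2$, the region $p<\delta\le1/4$ therefore has weight $O(\delta^2)$, uniformly in $q$.
- One has $p\le\max(q,k)$ whenever $\mu\ge1/2$, which has weight $7/16$.

Since $y^2S\le|y|$, the Gaussian contributes mass $O(R^{-2})$ to $\sigma_R$. The remaining mass is bounded and concentrates at $q_1$ and $q_2$. The cross term cannot exceed the diagonal one, so $\mathcal M_R$ is bounded uniformly in $R$. Bipolar coordinates give

$$
|X_q|\le\frac{R}{4\pi^2nq}\Big(\int k^2|y_k|S_k\,dk\Big)^2=O\big(1/(Rq)\big).
$$

Away from $0$, $q_1$, and $q_2$ we have $S_p\to1$. Small neighborhoods of these points have small weight in $P_k$ when $q\ge\delta$. Substituting $s=R(k-q_j)$ in Eq. (5), dominated convergence yields the *shell model*

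$$
\mathcal M[N]=\sum_{j=1}^2G_j(m_j)\,P_{q_j}\phi,\qquad \phi=\frac{N}{q^2+N},\qquad m_j=\frac{N(q_j)}{q_j^2}, \tag{6}
$$

$$
G_j(m)=\frac{q_j^4}{6\pi^2n}\int K(xa_j(s),m)\,ds,\qquad K(y,m)=\frac{y^2}{1+y}-\frac{y^2}{1+y+m}. \tag{7}
$$

The convergence holds in the following sense.

**(C)** If uniformly bounded $N_R\ge0$ converge locally uniformly on $(0,\infty)$ to a continuous $N$, then $\mathcal M_R[N_R]\to\mathcal M[N]$ uniformly on every $[\delta,\infty)$.

Here $(n,x)$ may converge along with $R$. Concentrating the vertex on a peak goes back to Ref. [2]. A related reduction to a tagged-particle equation was used for narrow attractions in Ref. [4].

Next we show that the two couplings can be steered. Let $g_1=1$, and let $g_2=g$ be any positive, continuous, periodic function. Introduce the coordinates

$$
t=\varepsilon\ln x,\qquad w=x^{3/2}/n .
$$

First take $a_j\ge0$ even and decreasing in $|s|$, such that the set where $a_j\in da$ has length $6\pi q_j^{-4}g_j(-\varepsilon\ln a)\,a^{-5/2}da$. Equation (7) becomes

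$$
G_j(m)=\frac w\pi\int_0^\infty g_j(t-\varepsilon\ln y)\,y^{-1/2}\Big[\frac1{1+y}-\frac1{1+y+m}\Big]dy .
$$

For $\varepsilon\to0$ this tends to

$$
G_j(m)=w_j\Psi(m),\qquad \Psi(m)=1-\frac{1}{\sqrt{1+m}},\qquad w_1=w,\quad w_2=g(t)\,w . \tag{8}
$$

The convergence includes the $m$ derivative. It is uniform in $m\ge0$, in $t$, and in bounded $w$. We call Eqs. (6) and (8) the *ideal model*.

These profiles can be replaced by admissible ones. For $y\ge-1/4$, both $K$ and $\partial_mK$ are bounded by $C\min(y^2,|y|)$, and their $y$ derivatives by $C|y|$, uniformly in $m$. Fix $\varepsilon$ and a compact range of $(t,w)$, and modify $a_j$ in three steps:

1. Cap $a_j$ at a large height and set it to zero at large $|s|$.
2. Convolve it with a narrow, even, nonnegative kernel of unit mass whose Fourier transform is smooth and compactly supported.
3. Remove a neighborhood of $\tau=0$ of width $\delta$ from the Fourier transform by a smooth cutoff.

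The first step changes $G_j$ and $G_j'$ arbitrarily little by dominated convergence. The other two do so because they change $a_j$ arbitrarily little in $L^2$. The last step changes $a_j$ by $O(\delta)$ uniformly, so $xa_j\ge-1/4$ for small $\delta$. Thus envelopes allowed in Eq. (1) approximate the ideal model as closely as desired.

We now analyze the shell model. All our maps preserve order and are bounded. Any subsolution, $N\le\mathcal M[N]$, therefore lies below the largest solution. The derivative of Eq. (6) is

$$
\mathcal M'Z=\sum_j\Big[G_j'(m_j)\frac{Z(q_j)}{q_j^2}P_{q_j}\phi+G_j(m_j)P_{q_j}(\chi Z)\Big],\qquad\chi=\frac{q^2}{(q^2+N)^2}. \tag{9}
$$

A shell model is called regular if its largest solution has $N(1)>0$ and

$$
\mathcal M'Z\le Z-\eta \tag{10}
$$

for some bounded continuous $Z\ge0$ and some $\eta>0$. When $N(1)>0$, Eq. (6) shows that $N$ is continuous and positive on $[0,\infty)$ and vanishes at infinity.

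The first lemma excludes singularities deep in the glass. Without a cutoff this needs an argument, because $\phi$ is small at large $q$ however strong the coupling is.

**Lemma 1.** *Fix $Q\ge1$ and $g_+\ge0$. For all sufficiently large $w_1$, the ideal model is regular for every $0\le w_2\le g_+w_1$.*

*Proof.* Put $b=\sqrt{w_1}/4$ and $\Theta=16(1+g_+)$. Take $b$ large throughout. The function equal to $q^2$ for $q\le b$, and to zero beyond, has $\phi=1/2$ on $(0,b]$. Its image on that interval is at least

$$
w_1\Psi(1)\cdot\tfrac12\cdot\tfrac7{16}>b^2 . \tag{11}
$$

It is thus a subsolution, and the largest solution obeys $N\ge b^2$ and $\phi\ge1/2$ on $(0,b]$.

Write this solution as $N=\Lambda P\phi$, where $\Lambda=\sum_jG_j(m_j)$ and $P$ is the corresponding convex combination of $P_1$ and $P_Q$. Then $b^2\le\Lambda\le\Theta b^2$, and

$$
\Lambda\chi\le\Lambda/q^2,\qquad\Lambda\chi\le\Theta\min(q^2/b^2,1). \tag{12}
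$$

We need a lower bound on $\phi$ slightly beyond $q^2=\Lambda$. Fix $0<\kappa<\ln2/(8\Theta Q)$. The inequality $p\le q-k\mu+k^2/(2q)$ gives, for $1\le k\le Q$ and $q\ge b$,

$$
P_ke^{-\kappa p}\ge e^{-\kappa q-\kappa Q^2/2b}\big(1+\tfrac3{10}\kappa^2\big)\ge\big(1+\tfrac14\kappa^2\big)e^{-\kappa q}.
$$

Let $B^2=(1+\kappa^2/8)\Lambda$ and $\phi_1=\frac12(e^{-\kappa q}-e^{-\kappa B})_+$. On $b\le q\le B$ it follows that $P\phi_1\ge(1+\kappa^2/4)\phi_1$. Since $\phi_1\le e^{-\kappa b}$ there, we get $\Lambda P\phi_1\ge q^2\phi_1/(1-\phi_1)$. Outside this interval $\phi_1\le\phi$. Hence $\max(\phi,\phi_1)$ defines a subsolution, and maximality gives $\phi\ge\phi_1$. In particular,

$$
\phi\ge\tfrac14e^{-2\kappa\sqrt\Lambda}\qquad\text{for }q^2\le(1+\kappa^2/16)\Lambda . \tag{13}
$$

Consider the positive operator $\mathcal K=\Lambda\chi P$, which satisfies $\mathcal K\phi=\phi-\phi^2$. With $M=16\Theta e^{4\kappa\sqrt\Lambda}$, Eqs. (12) and (13) give, for all $q$,

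$$
(1-\mathcal K)(1+M\phi)=1-\Lambda\chi+M\phi^2\ge\kappa^2/17 .
$$

The Neumann series for $\mathcal K$ therefore converges. The equation $z=\Lambda\chi(2+Pz)$ has a continuous solution $z\ge0$ with $\|z\|_\infty\le Ce^{4\kappa\sqrt\Theta\,b}$, where $C$ is independent of $b$.

For $q\le b/\sqrt{2\Theta}$, Eq. (12) gives $z(q)\le1+\frac12\sup_{p\le q+Q}z(p)$. Starting from $q\le2Q$, we may iterate this bound $\lfloor b/(Q\sqrt{2\Theta})\rfloor-1$ times. By the choice of $\kappa$, the factors $1/2$ outweigh $\|z\|_\infty$. Thus $z\le3$ on $[0,2Q]$.

Finally set $Z=\Lambda(2+Pz)$, so that $\chi Z=z$ and $Z(q_j)\le5\Lambda\le5\Theta N(q_j)$. The second terms in Eq. (9) sum to $Z-2\Lambda$. The first terms sum to at most

$$
5\Theta\Lambda\max_j\frac{m_j\Psi'(m_j)}{\Psi(m_j)} .
$$

This is below $\Lambda$ for large $b$, because $m_j\ge b^2/Q^2$ and $m\Psi'/\Psi\to0$. Equation (10) holds with $\eta=\Lambda$. ∎

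The second lemma shows that regular solutions survive perturbations.

**Lemma 2.** *Let $\mathcal M$ be a regular shell model with largest solution $N$. Let uniformly bounded, order-preserving maps $\mathcal M_\nu$ converge to it in the sense of (C). Then their largest solutions $N_\nu$ converge to $N$ uniformly on every $[\delta,\infty)$.*

*Moreover, $\mathcal M_\nu$ is regular for large $\nu$ in two cases: (a) it is a shell model whose $G_j$ and $G_j'$ converge uniformly; (b) it is an ideal model with $w_1$ convergent, $w_2$ bounded, and $Q\to\infty$, the limit having only the first shell.*

*Proof.* Let $C$ bound all the maps. For each $i$ we have $N_\nu\le\mathcal M_\nu^i[C]\to\mathcal M^i[C]$. These last functions decrease to $N$, uniformly on $[\delta,\infty)$ by Dini's theorem. This gives the upper bound.

For the lower bound, take $\alpha>0$ small. Equation (10) gives

$$
\mathcal M[(N-\alpha Z)_+]\ge N-\alpha\mathcal M'Z-o(\alpha)\ge N-\alpha Z+\alpha\eta/2 .
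$$

The function $(N-\alpha Z)_+$ has bounded support. Cutting it off continuously below a small $\delta$ lowers its image by only $O(\delta^2)$. The result is a strict subsolution with compact support in $(0,\infty)$, and hence a subsolution of $\mathcal M_\nu$ for large $\nu$. Now let $\delta$ and $\alpha$ tend to zero.

In case (b), the second shell contributes $O(Q^{-2})$ to Eqs. (6) and (9). In both cases, Eq. (6) extends the uniform convergence of $N_\nu$ to $[0,\infty)$. Equation (9) then converges uniformly, so Eq. (10) persists with $\eta/2$. ∎

Applied to sequences of parameters, Lemma 2 holds uniformly on compact sets of regular models.

The jump itself comes from a barrier that the solution cannot cross continuously. Let $\zeta=10^{-5}$, $g_+=128/\zeta$, and $Q\ge4$. Define $\psi=\zeta Q^2$ for $q\le Q/2$ and $\psi=\zeta Q^2/64$ for $q\ge Q$, with linear interpolation between. We claim that the ideal model satisfies

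$$
\mathcal M[\psi]\le\psi/2\qquad\text{if }w_2=g_+w_1\text{ and }w_1\le W_*\equiv\zeta Q^2/4 . \tag{14}
$$

Indeed, $w_2\le32Q^2$ and $\Psi(m)\le m/2$ give $G_1+G_2\le\zeta Q^2/2$. This proves the claim for $q\le Q/2$. For $q\ge Q/2$, use $\phi(p)\le\zeta Q^2/p^2$. It gives $P_1\phi\le16\zeta$. Splitting the other average at $p=Q/20$ gives $P_Q\phi\le3/800+400\zeta$. Both are below $1/64$, which proves Eq. (14).

At $w_1=W_*$, however, the largest solution lies above the barrier. Apply the estimate behind Eq. (11) to the second shell, with $w_2=32Q^2$. The function equal to $q^2$ on $(0,Q]$, and to zero beyond, has image greater than $2Q^2$ on that interval. Adjusting its edges gives a continuous strict subsolution, compactly supported in $(0,\infty)$, whose value at $Q$ is $Q^2>\psi(Q)$.

We can now fix the constants, in this order.

1. By Lemma 1, choose $W_0$ such that the one-shell model is regular for all $w_1\ge W_0$.
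2. By Lemma 2(b), choose $Q$ so large that the ideal model is regular for $w_1=W_0$ and all $w_2\le g_+W_0$. Require also $(1+g_+)W_0\le\zeta Q^2/128$, so that $\mathcal M[N]\le\psi/2$ for every $N$ at these couplings.
3. By Lemma 1, choose $W_1>W_*$ such that the model is regular for $w_1=W_1$ and all $w_2\le g_+W_1$.
4. By Lemma 2(a), choose $0<g_-<g_+$ such that the model is regular for $w_2=g_-w_1$ and all $W_0\le w_1\le W_1$.
5. Choose $g$ continuous with period one and values in $[g_-,g_+]$, with $g(0)=g_-$ and $g=g_+$ on $[1/3,2/3]$.

The cells of the theorem, and an inner rectangle in each, are

$$
\mathcal C_i=\{i-1\le t\le i,\ W_0\le w\le W_1\},\qquad
\mathcal R_i=\{i-\tfrac23\le t\le i-\tfrac13,\ W_0\le w\le W_*\},
$$

for $i=1,\dots,L$. The ideal model is regular on every cell boundary and has the barrier on every $\mathcal R_i$.

Next choose $\varepsilon$ and then the envelopes $E_j$, so that Eq. (7) approximates Eq. (8) closely on all $L$ cells. By Lemma 2(a), the boundaries stay regular. The strict subsolution persists, as do the bounds by $\psi/2$ with $3/5$ in place of $1/2$. Choose $A$ to make $u$ strictly decreasing. Only $R$ remains free.

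To prove (i), we transfer regularity to the full functional. At a boundary point, Lemma 2 gives $N_R\to N$. Let

$$
\chi_R=\frac{\partial f_q}{\partial N}=\frac{S_qq^2}{(q^2+S_qN_R)^2}.
$$

As a test function for $J$, take $h=\chi_RZ$ for $q\ge\delta$ and a constant $h=H$ for $q<\delta<1/4$. Then $Jh$ equals $\chi_R$ times the variation of Eq. (5) in the direction $h$. The estimates leading to (C) apply equally to this variation. For $q\ge\delta$, it is at most

$$
\mathcal M'Z+O(H\delta^2)+o(1)\le Z-\eta/2 , \tag{15}
$$

provided $\delta$ is small and $R$ is then large.

For $q<\delta$, split the $k$ integral in Eq. (2). If $1/2\le k\le2Q$, both $k$ and $p$ lie in $[1/4,2Q+1/4]$. On this interval $h\le C_1f$ for large $R$, with $C_1$ independent of $\delta$ and $H$. This region contributes at most $2C_1f_q(1-f_q)\le C_1/2$ to $Jh$.

The remaining region contributes $o(1)$ to $\mathcal F_q[1]$, uniformly in $q\le1/4$. To see this, note that the peak terms of Eq. (4) and their gradients are there smaller than any power of $R$. The Gaussian contributes $O((Rq)^{-2})$, by the bound on its $\sigma_R$ mass. It remains to treat $Rq\le M$ for fixed $M$. The bracket in Eq. (5) is the difference of $k_\parallel y_k$ at $\vec k$ and at $\vec k-\vec q$. The mean-value theorem therefore bounds the contribution by

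$$
C\,R^2S_q\int S_{\ell/R}\,D(\ell)\,d^3\ell ,
$$

where $\ell=Rk$ and $D$ is an integrable function depending on $M$ but not on $R$. Here $R^2S_q$ is bounded and $S_{\ell/R}\to0$ pointwise, so the expression tends to zero.

Choose $H=2C_1$, then $\delta$, then $R$. Together with Eq. (15), this gives $Jh\le\theta h$ everywhere, with $\theta<1$. Also, $J$ maps every bounded function to one bounded by a multiple of $h$. Its spectral radius is thus at most $\theta$. By compactness, every sufficiently large $R$ works on all the cell boundaries. Finally, $\mathcal F$ increases with $w$ at fixed $t$, so the glass on the edge $w=W_0$ persists throughout the cell. This proves (i).

To prove (ii), define on $\mathcal R_i$

$$
\omega=\sup_{q\ge\delta}N_R(q)/\psi(q).
$$

The values of $N_R$ below $\delta$ affect the limit of Eq. (5) by only $O(\delta^2)$. For small $\delta$ and large $R$, the barrier and (C) therefore show that $\omega\le1$ implies $\omega\le3/4$. On the edge $w=W_0$ we have $\omega\le3/4$. On the edge $w=W_*$ the strict subsolution gives $\omega>1$.

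Let $\mathcal D$ be the boundary, relative to $\mathcal R_i$, of the set $\{\omega\le3/4\}$. Since $\omega$ takes no value in $(3/4,1]$, it is discontinuous at every point of $\mathcal D$. So is $f$ in the supremum norm, because Eq. (5) is continuous in $f$ and in the state point. The compact set $\mathcal D$ meets every path between the two edges of constant $w$. By the separation theorem for a rectangle, it contains a connected compact set joining the two edges of constant $t$. This proves (ii).

To prove (iii), fix $R$ and work with continuous functions on $[0,\infty)$ that vanish at infinity. The function $c_k$ is analytic and rapidly decreasing. The vertex in Eq. (2) consequently extends continuously to $q=0$ and is positive for almost every $\vec k$. A nonzero solution is therefore continuous and positive everywhere.

The kernel of $J$ is positive almost everywhere. As an integrable function of $k$, it depends continuously on $q$ and tends to zero as $q\to\infty$. Hence $J$ is compact and irreducible. For such an operator, the spectral radius is an algebraically simple eigenvalue with positive right and left eigenvectors [17]. It cannot exceed one, since otherwise $f+\alpha v$ would be a subsolution for small $\alpha>0$. The argument below adapts the finite-grid bifurcation analysis of Ref. [16].

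Let $f$ be the largest solution at a state in a cell. Two facts control nearby states.

- Their largest solutions are at most $f+o(1)$. This follows from finitely many iterations and Dini's theorem, as in Lemma 2.
- Any solution sufficiently close to $f$ is nonnegative. This is clear on a bounded interval. Beyond a wave vector where $\mathcal F_q[1]\le1/8$, the equation for the remaining components is a contraction on $|f_q|\le1$ and preserves nonnegativity.

Thus, whenever a nearby state has a solution close to $f$, its largest solution is also close to $f$. At a regular state, the implicit-function theorem then makes the largest solution analytic in $(n,x)$. The singular set in a cell is therefore closed, contains $\mathcal D$, and avoids the cell boundary.

At a singular state, Lyapunov–Schmidt reduction along $v$ gives one analytic equation $\gamma(\xi,n,x)=0$. Its derivatives at that state are

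$$
\gamma_\xi=0,\qquad
\tfrac12\gamma_{\xi\xi}=(\lambda-1)\,\hat v\cdot\frac{v^2}{1-f},\qquad
\gamma_n=-\frac{\hat v\cdot f(1-f)}{n}\ne0 .
$$

If $\lambda\ne1$, the equations $\gamma=\gamma_\xi=0$ define a curve $n_c(x)$ that extends to both larger and smaller $x$. On this curve the local solution is unique and has eigenvalue one. By the two facts above, it is the largest solution, so the curve belongs to the singular set.

A compact component of the singular set must therefore have $\lambda=1$ at its extreme values of $x=R\rho/T$. By (ii), these extreme values are distinct. Moreover, $\gamma$ cannot vanish identically in $\xi$, since that would give a nonnegative solution exceeding $f$ somewhere. Its zero thus has a finite order $l\ge3$. This proves (iii).

The last assertion of the theorem follows by perturbation at fixed $R$. We have $\mathcal F_q[1]=O(q^{-2})$, and $c_k$ decays rapidly. A large cutoff therefore changes the iteration map and its derivative arbitrarily little in the supremum norm. At a fixed cutoff, approximate $u$ by a decreasing finite staircase in $L^1((1+r)\,d^3r)$. Then $c_k$ converges in $C^1$, and the vertex converges uniformly. The argument of Lemma 2, applied to $f$ with $Z=\sum_iJ^i1$, preserves the regular boundaries. The strict barrier inequalities persist as well. The proof of (iii) is unchanged, because $c_k$ remains analytic and $\mathcal F\propto1/n$ at fixed $x$. This completes the proof. ∎

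The theorem concerns Eq. (2) with the stated closure. Its regime, $\rho R^3=nR^2\to\infty$, is the high-density regime in which that closure is normally applied [15], but we do not prove that corrections to it vanish. The potentials have no hard core, and the constants are far from optimal. In particular, the Rogers–Young diagram of the single shoulder in Ref. [7] remains a numerical result. We have analyzed the fixed-point equation only. The connection between $\lambda=1$ and logarithmic relaxation is that derived in Ref. [6].

In conclusion, two repulsive length scales suffice within MCT for any number of disconnected glass-glass lines, each with two higher-order endpoints. These lines do not depend on a grid or a wave-vector cutoff. Many-body static correlations enter twice: they screen the monotone background, and they make the balance between the two peaks depend on the state point. This supports the suggestion of Ref. [14] and gives a rigorous realization of the competition between length scales proposed in Ref. [7].

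---

[1] W. Götze, *Complex Dynamics of Glass-Forming Liquids: A Mode-Coupling Theory* (Oxford University Press, 2009).

[2] U. Bengtzelius, W. Götze, and A. Sjölander, J. Phys. C **17**, 5915 (1984).

[3] L. Fabbian, W. Götze, F. Sciortino, P. Tartaglia, and F. Thiery, Phys. Rev. E **59**, R1347 (1999).

[4] J. Bergenholtz and M. Fuchs, Phys. Rev. E **59**, 5706 (1999).

[5] K. Dawson *et al.*, Phys. Rev. E **63**, 011401 (2001).

[6] W. Götze and M. Sperl, Phys. Rev. E **66**, 011405 (2002).

[7] M. Sperl, E. Zaccarelli, F. Sciortino, P. Kumar, and H. E. Stanley, Phys. Rev. Lett. **104**, 145701 (2010); arXiv:0910.3673.

[8] M. Sperl, arXiv:1002.0924.

[9] G. Das, N. Gnan, F. Sciortino, and E. Zaccarelli, J. Chem. Phys. **138**, 134501 (2013).

[10] N. Gnan, G. Das, M. Sperl, F. Sciortino, and E. Zaccarelli, arXiv:1407.3917.

[11] V. N. Ryzhov and E. E. Tareyeva, arXiv:1312.1518.

[12] M. Sellitto, J. Chem. Phys. **138**, 224507 (2013).

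[13] R. Miyazaki, T. Kawasaki, and K. Miyazaki, arXiv:1604.05886 and arXiv:1812.08919.

[14] M. Sellitto and F. Zamponi, EPL **103**, 46005 (2013).

[15] A. Lang, C. N. Likos, M. Watzlawek, and H. Löwen, J. Phys.: Condens. Matter **12**, 5087 (2000). For MCT of the dense Gaussian core, see A. Ikeda and K. Miyazaki, Phys. Rev. Lett. **106**, 015701 (2011).

[16] W. Götze and L. Sjögren, J. Math. Anal. Appl. **195**, 230 (1995).

[17] H. H. Schaefer, *Banach Lattices and Positive Operators* (Springer, 1974), Chap. V.
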